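\documentclass[12pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the central limit theorem for square ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's central limit theorem for the height function of the uniform six-vertex model. Exchanging increments between two independent samples shows that the Laplace transform of the height has no zeros in a fixed strip, and bounds every cumulant by a multiple of the variance. The argument works for arbitrary boundary values and gives the optimal rate of convergence.
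\end{abstract}

\maketitle

\section{Introduction}

Square ice is the planar version of Pauling's model for the hydrogen bonds in ice \cite{Pau}. A configuration orients the edges of the square lattice so that two arrows enter and two leave each vertex. Giving weights $\mathbf a,\mathbf a,\mathbf b,\mathbf b,\mathbf c,\mathbf c$ to the six possible local patterns defines the six-vertex model, and square ice is the uniform case $\mathbf a=\mathbf b=\mathbf c=1$. After passing to the dual lattice, the arrows become the increments of a \emph{height function}: a map $h:\Z^2\to\Z$ with $|h(u)-h(v)|=1$ whenever $u$ and $v$ are adjacent.

In the disordered phase the height function is expected to behave like a Gaussian free field. Take $\mathbf a=\mathbf b=1$. Convergence to this field was first obtained at and near the free fermion point $\mathbf c=\sqrt2$, through dimers \cite{Ken,GMT}, and recently in the full plane for $\sqrt3\le\mathbf c\le2$ \cite{DKLM}. The preprint \cite{OAI} treats the full plane for all $0<\mathbf c\le2$ by the Bethe ansatz, and \cite{ADHLM} transfers full-plane convergence to simply connected domains when $\mathbf c\ge1$. These long works describe the field tested against measures of finite energy, and its correlations at distinct points. We do not use them.

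For square ice, delocalization was proved in \cite{She,CPST} and logarithmic growth of the variance in \cite{DHLRR}; see \cite{DKMO,GL} for $1\le\mathbf c\le2$. Wu \cite{Wu} then proved that the height at a single point is asymptotically normal. That proof builds a martingale from nested level loops. Its quadratic variation is controlled by Russo--Seymour--Welsh (RSW) estimates on the number of loops, a monotone coupling from \cite{RS}, and a ballot theorem. In this paper we replace all of these steps by one identity in finite volume.

To state the results, write $Q_n=[-n,n]^2\cap\Z^2$, and let $\partial D$ be the set of vertices of $D\subset\Z^2$ with a neighbor outside $D$. Paths use nearest-neighbor steps, and $\times$-paths use diagonal steps. A finite set $D$ is an \emph{even domain} if $\partial D$ is a $\times$-circuit of even vertices. Let $D_N$ be an even domain with $Q_N\subset D_N\subset Q_{N+1}$, and let $\phi_N$ be a uniform height function on $D_N$ that vanishes on $\partial D_N$. By symmetry, $\phi_N$ has mean zero. We write $\Phi$ for the standard normal distribution function.

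\begin{theorem}\label{t.clt}
Let $\sigma_N^2=\var\phi_N(0)$. There are constants $C_1,C_2,C\in(0,\infty)$ such that, for all $N\ge2$, we have $C_1\sqrt{\log N}\le\sigma_N\le C_2\sqrt{\log N}$ and
\[
\sup_{t\in\R}\big|\P[\phi_N(0)\le t\sigma_N]-\Phi(t)\big|\le\frac{C}{\sqrt{\log N}}.
\]
In particular, $\phi_N(0)/\sigma_N$ converges in distribution to a standard normal variable.
\end{theorem}

\begin{remark}
The convergence is the main theorem of \cite{Wu}, where no rate is given. The rate above is optimal: by Chebyshev's inequality, the integer-valued variable $\phi_N(0)$ has an atom of mass at least $c/\sigma_N$.
\end{remark}

We also recover the multivariate theorem of \cite{Wu}.

\begin{theorem}\label{t.multi}
Let $x_1,\dots,x_k\in(-1,1)^2$ be distinct, and let $x_{i,N}\in D_N$ satisfy $x_{i,N}/N\to x_i$. Then $\sigma_{i,N}^2:=\var\phi_N(x_{i,N})$ is of order $\log N$, and $(\phi_N(x_{i,N})/\sigma_{i,N})_{i=1}^k$ converges in distribution to $k$ independent standard normal variables.
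\end{theorem}

In both theorems, Gaussianity comes from the following estimate, in which the boundary values are arbitrary.

\begin{theorem}\label{t.general}
Let $\xi$ be a height function on $\Z^2$, and let $\Lambda\subset\Z^2$ be finite with connected complement. Let $h$ be uniform on the set $\Omega$ of height functions that equal $\xi$ off $\Lambda$. Let $f:\Lambda\to\R$ satisfy $\sum_x|f(x)|\le1$, and suppose that $X=\langle f,h\rangle:=\sum_xf(x)h(x)$ has variance $\sigma^2>0$. Then the cumulants of $X$ satisfy $|\kappa_m|\le m!\,(8/\pi)^{m-2}\sigma^2$ for $m\ge2$, and, with an absolute constant $C$,
\[
\sup_{t\in\R}\big|\P[X-\E X\le t\sigma]-\Phi(t)\big|\le\frac C\sigma.
\]
\end{theorem}

The idea is to split the difference of two independent samples into uniformly bounded pieces whose signs can be reversed independently. This writes $|\E e^{(a+ib)X}|^2$ as a positive combination of products of cosines, which are positive and non-increasing for small $b\ge0$. A few lines of complex analysis then bound the cumulants.

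The ingredients have the following origins. Exchanging parts of two samples is Sheffield's cluster swapping \cite{She}, which was applied to square ice in \cite{CPST}. Our clusters are adapted from the two-spin representation of the six-vertex model \cite{GP,Lis,GL}, used here for the difference of two samples. Excluding zeros by duplicating variables goes back to Dunlop \cite{Dun}. The passage from zero-free regions to normal limits is developed in \cite{LPRS,MS}. In particular, Michelen and Sahasrabudhe \cite{MS} exploit the monotonicity of the modulus, and for a single height their Theorem~1.4 could replace the analytic part of our proof. Since our identity gives this monotonicity directly, Rogosinski's elementary argument for typically real functions \cite{Rog} is enough, and we include it. What we add is the decomposition into bounded pieces and the resulting identity \eqref{e.key}.

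Section~\ref{s.prelim} states the known results that we use. Theorems~\ref{t.clt} and~\ref{t.general} are proved in Section~\ref{s.clt}, and Theorem~\ref{t.multi} in Section~\ref{s.multi}.

\section{Preliminaries}\label{s.prelim}

The proof of Theorem~\ref{t.general} uses no earlier result on square ice. To deduce Theorem~\ref{t.clt} we need only the order of the variance, which is also an input in \cite{Wu}.

\begin{theorem}[\cite{DHLRR}, {\cite[Corollary 1.5]{DKMO}}]\label{t.var}
For every $\theta\in[0,1)$ there are $c,C\in(0,\infty)$ such that, for all large $N$ and all $x\in Q_{\theta N}$,
\[
c\log N\le\var\phi_N(x)\le C\log N .
\]
\end{theorem}

The next two results serve in Section~\ref{s.multi} to bound the covariance of distant heights. For an even domain $D$, let $\P_D$ be the uniform measure on height functions on $D$ that vanish on $\partial D$.

\begin{proposition}[{\cite[Propositions 2.1 and 2.2]{DHLRR}}]\label{p.fkg}
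Under $\P_D$, any two increasing functions of $h$ are positively correlated, and so are any two increasing functions of $|h|$. The same holds in a box with boundary values $0$ at even and $1$ at odd vertices. Raising the boundary values of a box, while keeping their parity, stochastically raises $h$.
\end{proposition}

\begin{theorem}[{\cite[Corollary 1.3]{DHLRR}}]\label{t.rsw}
For all $\eps,L,\rho>0$ there is $c>0$ such that the following holds for large $n$. Let $D\subset Q_{Ln}$ be an even domain that contains the rectangle $[-\rho n,\rho n]\times[-n,n]$ at distance at least $\eps n$ from $\partial D$. Then, with $\P_D$-probability at least $c$, a $\times$-path of height $2$ crosses the rectangle from left to right.
\end{theorem}

\begin{remark}
The domains in \cite{DKMO} follow a different boundary convention, so we record how Theorem~\ref{t.var} is read off. For a box $Q$ with admissible boundary values in $\{-1,0,1\}$, the cited corollary states that
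\[
c\log\dist(x,\partial Q)-4\le\var h(x)\le C\log\dist(x,\partial Q)+4.
\]
By Proposition~\ref{p.fkg}, conditioning on a decreasing event of $|h|$ can only lower $\E[h(x)^2]$. Conditioning $\phi_N$ on $|\phi_N|\le1$ on $\partial Q_N$ gives a mixture of such box measures, whence the lower bound. Conditioning the measure on $Q_{2N}$ with $0/1$ boundary values $\xi$ on $h=0$ on $\partial D_N$ gives the law of $\phi_N$. This yields the upper bound, since the unconditioned mean lies in $[0,1]$ by comparison with $-\xi$ and $2-\xi$.
\end{remark}

\section{Proof of Theorem \ref{t.clt}}\label{s.clt}

We first deduce Theorem~\ref{t.clt} from Theorem~\ref{t.general}. Let $\Lambda=D_N\setminus\partial D_N$, and let $\xi$ be $0$ at even and $1$ at odd vertices. The complement of $\Lambda$ is connected, since it contains $\Z^2\setminus Q_N$ and each of its other vertices is adjacent to that set. Extended by $\xi$, the function $\phi_N$ is uniform on $\Omega$. Theorem~\ref{t.general} with $f=\mathbf 1_{\{0\}}$ and Theorem~\ref{t.var} now give the result for large $N$. The remaining $N\ge2$ are absorbed into the constants, as $\sigma_N>0$.

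Theorem~\ref{t.general} rests on two lemmas about $M(z)=\E e^{zX}$.

\begin{lemma}\label{l.swap}
In the setting of Theorem~\ref{t.general}, for every $a\in\R$, the function $b\mapsto|M(a+ib)|$ is positive and non-increasing on $[0,\pi/8)$.
\end{lemma}

\begin{lemma}\label{l.cumulant}
Let $X$ be any bounded real random variable and let $r>0$. Suppose that, for every $a\in\R$, the function $b\mapsto|M(a+ib)|$ is positive and non-increasing on $[0,r)$. Then $\log M(z)=\sum_{m\ge1}\kappa_mz^m/m!$ for $|z|<r$, and $|\kappa_m|\le m!\,r^{2-m}\kappa_2$ for $m\ge2$.
\end{lemma}

With $r=\pi/8$, the lemmas give the cumulant bound of Theorem~\ref{t.general}. Summing the series, for $|t|\le T:=r\sigma/5$ we get
\[
\chi(t):=\E e^{it(X-\E X)/\sigma}=e^{-t^2/2+R(t)},\qquad
|R(t)|\le\frac{|t|^3}{r\sigma-|t|}\le\frac{|t|^3}{4T}\le\frac{t^2}4 .
\]
This already shows convergence to the normal law as $\sigma\to\infty$. For the rate, $|e^R-1|\le|R|e^{|R|}$ gives $|\chi(t)-e^{-t^2/2}|\le|t|^3e^{-t^2/4}/(4T)$ on $[-T,T]$. By Esseen's smoothing inequality \cite[Section XVI.3]{Fel}, the supremum in Theorem~\ref{t.general} is at most
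\[
\frac1\pi\int_{-T}^T\frac{|\chi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{C}{T}\le\frac{C'}\sigma .
\]
It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{l.swap}]
Let $(h,h')$ be uniform on $\Omega^2$, and put
\[
s=\frac{h+h'}2,\qquad d=\frac{h-h'}2 .
\]
The function $d$ vanishes off $\Lambda$ and has increments in $\{-1,0,1\}$, so it is integer valued. Call a vertex \emph{red} if $d$ is odd there. Then $d$ changes along an edge if and only if exactly one endpoint is red.

\emph{Link} two red vertices $p,p'$ if they are adjacent, or if they are opposite corners of a unit square whose other corners $q,q'$ satisfy $d(q)\ne d(q')$. Linked vertices have the same value of $d$. Indeed, in the second case, $|d(p)-d(p')|=2$ would force both $d(q)$ and $d(q')$ to be the value in between. A \emph{cluster} is a connected component of red vertices under these links, and its \emph{edges} are the edges of $\Z^2$ with an endpoint in it. No edge belongs to two clusters, and $d$ does not change along an edge that belongs to none.

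\smallskip
\emph{Step 1. For each cluster $K$ there is a function $g_K$ on $\Z^2$ that vanishes off $\Lambda$, has the same increments as $d$ on the edges of $K$, and has increment zero on all other edges. Moreover, $|g_K|\le2$.}

We check that the prescribed increments sum to zero around each unit square. If the square meets at most one cluster, they are those of $d$ on all four sides, or zero on all four. Otherwise it has exactly two red corners $p,p'$, which are opposite and unlinked, so the other corners satisfy $d(q)=d(q')$. The increments of $d$ then sum to zero along each of the halves $q,p,q'$ and $q',p',q$, and each half belongs to a single cluster. Hence $g_K$ exists. It is constant on the connected set $\Z^2\setminus\Lambda$, where $d=0$, and we choose this constant to be zero.

Two linked vertices of $K$ are joined by one or two edges of $K$. So $g_K$, like $d$, takes a single value on $K$, say $\gamma$. If we follow a path from any vertex until it first meets $K$, only the last step can change $g_K$. Thus $|g_K-\gamma|\le1$ everywhere. Since $g_K=0$ off $\Lambda$, we get $|\gamma|\le1$ and $|g_K|\le2$.

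\smallskip
\emph{Step 2. The signs of the functions $g_K$ can be reversed independently.}

Comparing increments shows that $d=\sum_Kg_K$. Given a sign $\eps_K=\pm1$ for each cluster, let $d^\eps=\sum_K\eps_Kg_K$. The pair $(s+d^\eps,s-d^\eps)$ equals $(\xi,\xi)$ off $\Lambda$. It is obtained by exchanging the increments of $h$ and $h'$ on the edges of the clusters with $\eps_K=-1$. It therefore lies in $\Omega^2$.

The new pair has the same red vertices, because each increment of $d^\eps$ has the parity of the corresponding increment of $d$. It has the same links, because for any two neighbors $q,q'$ of a vertex of $K$,
\[
d^\eps(q')-d^\eps(q)=\eps_K\,\big(d(q')-d(q)\big).
\]
So it has the same clusters, and Step~1 attaches to it the functions $\eps_Kg_K$. Consequently, the sets of pairs $\{(s+d^\eps,s-d^\eps)\}_\eps$ form a partition of $\Omega^2$. Different $\eps$ give different pairs, since $d$ changes along each edge leaving a cluster. The uniform measure on a class of the partition is thus given by independent fair signs $\eps_K$.

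\smallskip
\emph{Step 3. Averaging over the signs.}

Let $X'=\langle f,h'\rangle$. Then $X+X'=2\langle f,s\rangle$ is constant on each class, while $X-X'=2\sum_K\langle f,g_K\rangle$. Averaging first over each class, we obtain
\begin{equation}\label{e.key}
\begin{aligned}
|M(a+ib)|^2&=\E\big[e^{a(X+X')}e^{ib(X-X')}\big]\\
&=\E\Big[e^{a(X+X')}\prod_K\cos\big(2b\langle f,g_K\rangle\big)\Big].
\end{aligned}
\end{equation}
By Step~1, $|2\langle f,g_K\rangle|\le4$. Every cosine is therefore positive and non-increasing in $b\in[0,\pi/8)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.cumulant}]
Since $M(\bar z)=\overline{M(z)}$, the function $M$ has no zeros in the strip $|\im z|<r$. So $\psi=\log M$, with $\psi(0)=0$, is analytic there, and its Taylor series converges for $|z|<r$. By the Cauchy--Riemann equations,
\[
\im\psi'(a+ib)=-\partial_b\log|M(a+ib)|\ge0\qquad(0\le b<r).
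\]
Fix $0<\rho<r$. The cumulants are real, so for $0\le\theta\le\pi$,
\[
u(\theta):=\im\psi'(\rho e^{i\theta})=\sum_{n\ge1}\frac{\kappa_{n+1}}{n!}\rho^n\sin n\theta\ge0 .
\]
Using $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$, we find
\[
\frac{|\kappa_{n+1}|}{n!}\rho^n=\Big|\frac2\pi\int_0^\pi u(\theta)\sin n\theta\,d\theta\Big|
\le\frac{2n}\pi\int_0^\pi u(\theta)\sin\theta\,d\theta=n\kappa_2\rho .
\]
Let $\rho\uparrow r$ and take $m=n+1$.
\end{proof}

\section{The multivariate CLT}\label{s.multi}

Theorem~\ref{t.general} applies to linear combinations of heights, so only the covariances remain to be estimated.

\begin{lemma}\label{l.cov}
Suppose that $x_N/N$ and $y_N/N$ converge to distinct points of $(-1,1)^2$. Then $\E[\phi_N(x_N)\phi_N(y_N)]=O\big((\log N)^{3/4}\big)$.
\end{lemma}

To deduce Theorem~\ref{t.multi}, note first that $\sigma_{i,N}^2$ is of order $\log N$ by Theorem~\ref{t.var}. Fix $\alpha\in\R^k\setminus\{0\}$ and put
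\[
Y_N=\sum_i\frac{\alpha_i}{\sigma_{i,N}}\phi_N(x_{i,N}),\qquad w_N=\sum_i\frac{|\alpha_i|}{\sigma_{i,N}} .
\]
Then $w_N\to0$, and $\var Y_N\to\sum_i\alpha_i^2$ by the lemma. Theorem~\ref{t.general} applies to $Y_N/w_N$, whose variance diverges. Hence $Y_N$ converges in distribution to $\mathcal N(0,\sum_i\alpha_i^2)$, and the Cram\'er--Wold theorem completes the proof.

\begin{proof}[Proof of Lemma~\ref{l.cov}]
We drop the index from $\phi_N,x_N,y_N$, and take $N$ large. Let $A$ be the event that $x$ and $y$ are connected in $\{\phi\ge1\}$. Reversing the sign of $\phi$ on the component of $y$ in $\{\phi\ne0\}$ preserves the measure. It changes the sign of $\phi(x)\phi(y)$ unless $x$ lies in that component. Therefore
\[
0\le\E[\phi(x)\phi(y)]=2\,\E[\phi(x)\phi(y)\mathbf 1_A]\le2\,\|\phi(x)\|_4\|\phi(y)\|_4\,\P[A]^{1/2}.
\]
By the cumulant bound and Theorem~\ref{t.var}, both norms are $O(\sqrt{\log N})$. It suffices to show that $\P[A]=O(1/\sqrt{\log N})$. We compare $A$ with the event $B$ that $x$ is connected to $\partial D_N$ in $\{\phi\ge-3\}$.

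\smallskip
\emph{The event $B$ is unlikely.} We use the standard reflection argument. If $\phi(x)\le-5$, let $U$ be the component of $x$ in $\{\phi\le-5\}$. It avoids $\partial D_N$, and its outside neighbors have height $-4$. Replacing $\phi$ by $-8-\phi$ on $U$ gives a height function in which $U$ is the component of $x$ in $\{\phi\ge-3\}$. This is an injection from $\{\phi(x)\le-5\}$ into $\{\phi(x)\ge-3\}\setminus B$. By the symmetry of $\phi$ and Theorems~\ref{t.general} and~\ref{t.var},
\begin{equation}\label{e.B}
\begin{aligned}
\P[B]&\le\P[\phi(x)\ge-3]-\P[\phi(x)\le-5]\\
&=\P[-3\le\phi(x)\le4]=O(1/\sqrt{\log N}).
\end{aligned}
\end{equation}

\emph{A barrier between $x$ and $y$.} Let $F$ be the event that every path from $x$ to $y$ in $D_N$ contains a vertex connected to $\partial D_N$ in $\{v\in D_N:|\phi(v)|\le3\}$. We claim that $\P[F]\ge c>0$, uniformly in $N$.

Exchanging the axes if necessary, assume that the limits of $x/N$ and $y/N$ have different second coordinates. For a small fixed $\delta>0$ and $n=\lfloor\delta N\rfloor$, there is an even integer $m$ such that one of $x,y$ lies above, and the other below, the rectangle
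\[
S=[-3n/\delta,3n/\delta]\times[m-n,m+n].
\]
This rectangle lies in $[-3N,3N]^2$ and extends beyond $D_N$ on the left and on the right. Apply Theorem~\ref{t.rsw} after a translation by $(0,m)$. With $\P_{D_{4N}}$-probability at least $c$, a $\times$-path of height $2$ crosses $S$ from left to right. Inserting a common neighbor between consecutive vertices turns it into a path crossing $S$ with heights in $\{1,2,3\}$. Every path from $x$ to $y$ in $D_N$ meets this crossing, which leads from there to $\partial D_N$ without leaving $D_N$. Thus $\P_{D_{4N}}[F]\ge c$. Both $F$ and $\{\phi=0\text{ on }\partial D_N\}$ are decreasing in $|\phi|$, so Proposition~\ref{p.fkg} gives
\[
\P[F]=\P_{D_{4N}}[F\mid\phi=0\text{ on }\partial D_N]\ge\P_{D_{4N}}[F]\ge c .
\]

Finally, define $F'\supset F$ by replacing the condition $|\phi(v)|\le3$ with $\phi(v)\ge-3$. The events $A$ and $F'$ are increasing in $\phi$, and $A\cap F'\subset B$. Proposition~\ref{p.fkg} gives $c\,\P[A]\le\P[A\cap F']\le\P[B]$, and \eqref{e.B} finishes the proof.
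\end{proof}

\section{Open questions}\label{s.open}

\textbf{The constant in the variance.} Our argument compares the higher cumulants with the variance, and does not determine the variance itself. The free field limits in \cite{OAI,ADHLM} point to $\sigma_N^2\sim(3/\pi^2)\log N$. Is there an elementary proof that $\sigma_N^2/\log N$ converges?

\medskip
\textbf{Sloped boundary values.} By Theorem~\ref{t.general}, the height at a point is asymptotically normal whenever its variance diverges. This applies, for example, to domain wall boundary conditions, that is, to uniform alternating sign matrices. Can \eqref{e.key} also be used to prove this divergence throughout the liquid region?

\medskip
\textbf{Solid-on-solid models.} Lemma~\ref{l.cumulant} does not refer to the model, whereas Lemma~\ref{l.swap} uses that all increments are $\pm1$. It would be interesting to find an analogue of \eqref{e.key} for integer-valued height functions with a general convex potential, for which a central limit theorem is asked for in \cite{Wu}.

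{\small
\begin{thebibliography}{99}

\bibitem{ADHLM} E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers and I.~Manolescu, \emph{Conformal invariance of the six-vertex model's height function}, arXiv:2610.07454.

\bibitem{CPST} N.~Chandgotia, R.~Peled, S.~Sheffield and M.~Tassy, \emph{Delocalization of uniform graph homomorphisms from $\Z^2$ to $\Z$}, Comm. Math. Phys. \textbf{387} (2021).

\bibitem{DHLRR} H.~Duminil-Copin, M.~Harel, B.~Laslier, A.~Raoufi and G.~Ray, \emph{Logarithmic variance for the height function of square-ice}, Comm. Math. Phys. \textbf{396} (2022). Numbering as in arXiv:1911.00092.

\bibitem{DKMO} H.~Duminil-Copin, A.~Karrila, I.~Manolescu and M.~Oulamara, \emph{Delocalization of the height function of the six-vertex model}, J. Eur. Math. Soc. (2024). Numbering as in arXiv:2012.13750.

\bibitem{DKLM} H.~Duminil-Copin, K.~K.~Kozlowski, P.~Lammers and I.~Manolescu, \emph{Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$}, arXiv:2603.06268.

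\bibitem{Dun} F.~Dunlop, \emph{Zeros of the partition function via correlation inequalities}, J. Stat. Phys. \textbf{17} (1977).

\bibitem{Fel} W.~Feller, \emph{An introduction to probability theory and its applications, Vol.~II}, 2nd ed., Wiley, 1971.

\bibitem{GMT} A.~Giuliani, V.~Mastropietro and F.~L.~Toninelli, \emph{Height fluctuations in interacting dimers}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017).

\bibitem{GL} A.~Glazman and P.~Lammers, \emph{Delocalisation and continuity in 2D: loop $\mathrm O(2)$, six-vertex, and random-cluster models}, arXiv:2306.01527.

\bibitem{GP} A.~Glazman and R.~Peled, \emph{On the transition between the disordered and antiferroelectric phases of the 6-vertex model}, arXiv:1909.03436.

\bibitem{Ken} R.~Kenyon, \emph{Dominos and the Gaussian free field}, Ann. Probab. \textbf{29} (2001).

\bibitem{LPRS} J.~L.~Lebowitz, B.~Pittel, D.~Ruelle and E.~R.~Speer, \emph{Central limit theorems, Lee--Yang zeros, and graph-counting polynomials}, arXiv:1408.4153.

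\bibitem{Lis} M.~Lis, \emph{Spins, percolation and height functions}, Electron. J. Probab. \textbf{27} (2022).

\bibitem{MS} M.~Michelen and J.~Sahasrabudhe, \emph{Central limit theorems and the geometry of polynomials}, J. Eur. Math. Soc., doi:10.4171/JEMS/1530. Numbering as in arXiv:1908.09020.

\bibitem{OAI} OpenAI, \emph{The Gaussian free field limit of the balanced six-vertex model with variance multiplier $1/\arcsin(c/2)$}, preprint (2026), github.com/openai/math.

\bibitem{Pau} L.~Pauling, \emph{The structure and entropy of ice and of other crystals with some randomness of atomic arrangement}, J. Am. Chem. Soc. \textbf{57} (1935).

\bibitem{RS} G.~Ray and Y.~Spinka, \emph{Proper 3-colorings of $\Z^2$ are Bernoulli}, Ergodic Theory Dynam. Systems \textbf{43} (2023).

\bibitem{Rog} W.~Rogosinski, \emph{\"Uber positive harmonische Entwicklungen und typisch-reelle Potenzreihen}, Math. Z. \textbf{35} (1932).

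\bibitem{She} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\bibitem{Wu} W.~Wu, \emph{A central limit theorem for square ice}, Acta Math. Sin. (Engl. Ser.) \textbf{42} (2026); arXiv:2206.12058.

\end{thebibliography}
}
\end{document}
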